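\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}

\title[Biharmonic hypersurfaces and a plane curve]{A plane-curve proof that biharmonic hypersurfaces of Euclidean space are minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koiso and Urakawa proved that a biharmonic hypersurface of $\R^{n+1}$ is minimal if its principal curvatures are simple and its principal frame is irreducible. In 2026 both hypotheses were removed by Abraham, by Fu, Hong and Yang, and by Wang. We give a simpler, self-contained proof of the unrestricted theorem. It replaces the usual system of $2n-2$ curvature equations by one plane curve of curvature $\frac13\partial_\nu\log P$, where $P$ is a polynomial. One identity and one Cauchy--Schwarz inequality then give a contradiction, whatever $P$ is.
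\end{abstract}

\maketitle

\section{Introduction}

A hypersurface $x\colon M^n\to\R^{n+1}$ is \emph{biharmonic} if $\Delta^2x=0$, where $\Delta=\operatorname{div}\nabla$ is the Laplacian of the induced metric. B.-Y.~Chen \cite{C} conjectured that biharmonic submanifolds of Euclidean space are minimal. The main theorem of Koiso and Urakawa \cite[Theorem 8.2]{KU} confirms this for hypersurfaces whose principal curvatures are simple and whose principal frame is irreducible, a nonvanishing condition on its connection coefficients. We prove their theorem without using either hypothesis. As in \cite{KU}, completeness is not assumed.

\begin{theorem}
Every smooth biharmonic hypersurface $x\colon M^n\to\R^{n+1}$, $n\ge2$, is minimal.
\end{theorem}

\subsection*{Previous results}
The case $n=2$ is due to Chen and to Jiang, $n=3$ to Hasanis and Vlachos \cite{HV}, and $n=4,5$ to Fu, Hong and Zhan \cite{FHZ1,FHZ2}. Koiso and Urakawa derived an overdetermined ODE system for $2n-2$ functions: $n-1$ principal curvatures $\lambda_i$ of $M$, and the principal curvatures $\mu_i$ of the level sets of the mean curvature. Under their hypotheses they concluded by a computer-assisted elimination.

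In 2026 the Theorem was proved in all dimensions by Abraham \cite{A}, by Fu, Hong and Yang \cite{FHY1}, and by Wang \cite{W}. The last two papers also cover hyperbolic space. The simplest earlier proof I know is the Euclidean case of \cite{FHY1}, which has two parts.
\begin{enumerate}
\item[(a)] On an open set where the multiplicities are constant, one shows that the principal curvature in the gradient direction is simple. One then derives the system for $(\lambda_i,\mu_i)$ from the Gauss and Codazzi equations in a principal frame. This part is quoted from \cite{FHZ2}.
\item[(b)] One continues the system to its maximal interval. To each index $i$ one attaches an integrating factor, a first integral and two monotone quantities. One selects an index along a subsequence, and bounds first all the other pairs $(\lambda_j,\mu_j)$, then the mean curvature, and then the selected pair \cite[Lemmas 3.1--3.3, Proposition 4.1]{FHY1}.
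\end{enumerate}
The authors credit the fixed-index estimate in (b) to a monotonicity argument of \cite{A}. I know \cite{A} only through their account. Wang derives the same system and analyses its focal factors at the end of the maximal interval.

\subsection*{What is new}
The statement of the Theorem is known, and the contribution here is the proof. Its point is that the individual $\lambda_i$ and $\mu_i$ are not needed. It is enough to know that the volume density along a gradient line is the restriction of a polynomial $P$ to a plane curve.

Part (a) is replaced by the Frenet equations of that curve (Section 3). There is no principal frame, no discussion of multiplicities, no diagonalization and no Riccati equation. Part (b) is replaced by a lemma about an \emph{arbitrary} polynomial in two variables (Section 2). The dimension $n$ does not occur in this lemma, and none of the indexed quantities or successive bounds of (b) remain. The proof uses only the basic formulas of hypersurface theory and standard facts about analytic ODEs.

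\subsection*{Ideas taken from earlier work}
The gradient lines of the mean curvature are known to be geodesics \cite[Lemma 4.4]{KU}. They appear as congruent plane curves in \cite{MOR} for invariant hypersurfaces and in \cite{BSV} for holonomic ones. Continuing the normal equation analytically beyond the given hypersurface is the strategy of \cite{FHY1,W}. The monotonicity of our $W$, and a logarithmic comparison like Step 3 below, occur in \cite{FHY1}. The use of Cauchy--Schwarz in \eqref{CS} is familiar from Liouville theorems; compare \cite[Lemma 2.2]{FHY2}. Whatever we need from these sources is proved below.

\section{A lemma on plane curves}

For a unit-speed curve $\gamma$ in $\R^2$, let $T=\gamma'$, let $\nu$ be $T$ rotated by $\pi/2$, and let $h$ be the curvature. Thus $T'=h\nu$ and $\nu'=-hT$. Given a real polynomial $P$ on $\R^2$, consider the unit-speed curves in $\{P>0\}$ that satisfy
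\begin{equation}\label{curve}
3hV=\partial_\nu P(\gamma),\qquad\text{where } V=P(\gamma).
\end{equation}
This is a real-analytic ODE for $(\gamma,T)\in\{P>0\}\times S^1$. Each solution is therefore real analytic and has a maximal forward interval $[0,b)$, with $0<b\le\infty$.

\begin{lemma}
No solution of \eqref{curve} with $h(0)>0$ and $h'(0)>0$ satisfies
\begin{equation}\label{sub}
(Vh')'\ge Vh^3
\end{equation}
at all points of its maximal interval $[0,b)$ where $h>0$.
\end{lemma}

\begin{proof}
Suppose one does, and put $W=Vh'$. As long as $h'>0$ we have $h>0$, so $W$ increases by \eqref{sub}. Hence $h'$ has no first zero, and both $h$ and $W$ are positive and increasing on $[0,b)$.

Let $R=D^2P_\gamma(T,\nu)$, where $D^2P$ is the Hessian. Differentiating \eqref{curve}, with $\nu'=-hT$ and $\partial_TP(\gamma)=V'$, gives
\begin{equation}\label{id}
3W+4hV'=R,\qquad\text{or equivalently}\qquad 4(hV)'=W+R.
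\end{equation}
By \eqref{sub}, $(\log W)'\ge h^3/h'$. For $0\le t<u<b$, the Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{CS}
(u-t)^2\le\int_t^u\frac{h'}{h^3}\cdot\int_t^u\frac{h^3}{h'}
\le\frac1{2h(t)^2}\,\log\frac{W(u)}{W(t)}.
\end{equation}

\emph{Step 1: $b$ is finite.}
Suppose $b=\infty$. Since $\gamma$ has unit speed, $hV=\frac13\partial_\nu P(\gamma)$ and $R$ grow at most polynomially. By \eqref{id}, so does $\int_0^uW$. But \eqref{CS} gives $W(u)\ge W(0)\exp(2h(0)^2u^2)$, a contradiction.

\emph{Step 2: $h\to\infty$ as $t\to b$.}
By Step 1, $\gamma(t)$ tends to a point $o$, and $|\gamma(t)-o|\le b-t$. In particular $hV$ and $R$ are bounded. We have $P(o)=0$, since otherwise $(\gamma,T)$ would stay in a compact subset of $\{P>0\}\times S^1$ and would extend past $b$. Hence $V=O(b-t)$, so $h'\ge W(0)/V$ has infinite integral.

\emph{Step 3: $W$ is bounded.}
Otherwise $W\to\infty$, and \eqref{id} gives $(hV)'\ge W/8$ near $b$. Dividing by $hV$, we get $(\log(hV))'\ge\frac18(\log h)'$. This is impossible, because $h\to\infty$ and $hV$ is bounded.

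\emph{Step 4: the contradiction.}
Now $W$ has a finite positive limit. Letting $u\to b$ and then $t\to b$ in \eqref{CS} shows that
\begin{equation}\label{small}
(b-t)\,h(t)\to0.
\end{equation}
By \eqref{curve}, \eqref{id} and $V=O(b-t)$, it follows that
\[
\partial_\nu P(\gamma)=3hV\to0,\qquad
\partial_TP(\gamma)=V'=\frac{R-3W}{4h}\to0.
\]
So both $P$ and $\nabla P$ vanish at $o$, and $V=O((b-t)^2)$. Then $h'\ge W(0)/V\ge c\,(b-t)^{-2}$ for some $c>0$. Integrating gives $h(t)\ge c/(b-t)-c/b$, which contradicts \eqref{small}.
\end{proof}

\section{Proof of the Theorem}

We identify tangent vectors of $M$ with their images in $\R^{n+1}$. Let $N$ be a local unit normal, let $A=dN$ be the shape operator, and put $h=\frac12\tr A$. Norms of operators are Hilbert--Schmidt norms. The standard formulas $\Delta x=-2hN$ and $\Delta N=2\nabla h-|A|^2N$ give
\[
-\tfrac12\Delta^2x=\Delta(hN)=(\Delta h-|A|^2h)N+2(A\nabla h+h\nabla h).
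\]
So $x$ is biharmonic if and only if
\begin{equation}\label{bih}
\Delta h=|A|^2h,\qquad A\nabla h=-h\nabla h.
\end{equation}

Suppose that $x$ is biharmonic and not minimal. The function $h$ cannot be a nonzero constant on an open set, since the first equation would force $A=0$ there. So there is a point $p$ with $h(p)\ne0$ and $\nabla h(p)\ne0$. Choose the sign of $N$ so that $h(p)>0$. Near $p$, put $e=\nabla h/|\nabla h|$, and let a prime denote the derivative along $e$. Then
\[
h'>0,\qquad Ae=-he.
\]

\subsection*{The flow lines of $e$ are geodesics}
Put $S=A+hI$ and $Y=\nabla_ee$. Then $S$ is self-adjoint, $Se=0$, and $Y\perp e$. For $X\perp e$ we have $Xh=0$, so the Codazzi equation $(\nabla_eA)X=(\nabla_XA)e$ gives
\begin{equation}\label{cod}
(\nabla_eS)X=h'X+(\nabla_XS)e=h'X-S\nabla_Xe.
\end{equation}
The right side is orthogonal to $e$. Hence
\[
\langle SY,X\rangle=-\langle(\nabla_eS)e,X\rangle=-\langle e,(\nabla_eS)X\rangle=0.
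\]
Also $\langle SY,e\rangle=0$, so $SY=0$ everywhere near $p$. Differentiating this along $e$ and using \eqref{cod} with $X=Y$, we get $h'Y=S(\nabla_Ye-\nabla_eY)$. Thus $Y$ lies in both the kernel and the image of the self-adjoint operator $S$, and so $Y=0$.

\subsection*{The flow lines are copies of one plane curve}
Let $F$ be a small connected neighbourhood of $p$ in its level set of $h$. The flow of $e$ gives coordinates $(t,y)\in(-\varepsilon,\varepsilon)\times F$ in which $e=\partial_t$. The flow lines are unit-speed geodesics normal to $F$, so by the Gauss lemma the metric has the form $dt^2+g_t$. The slices $\{t\}\times F$ are thus orthogonal to $\nabla h$, and $h=h(t)$ depends only on $t$.

Since $\nabla_ee=0$ and $Ae=-he$, the $\R^{n+1}$-valued functions $x,e,N$ satisfy
\[
x'=e,\qquad e'=hN,\qquad N'=-he.
\]
These are the Frenet equations of a plane curve. Let $\gamma$ be the unit-speed curve in $\R^2$ with curvature $h(t)$ and with $\gamma(0)=0$, $T(0)=(1,0)$, $\nu(0)=(0,1)$. By uniqueness for linear ODEs,
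\begin{equation}\label{param}
\begin{aligned}
x(t,y)&=x(0,y)+\gamma_1(t)\,e(0,y)+\gamma_2(t)\,N(0,y),\\
N(t,y)&=\nu_1(t)\,e(0,y)+\nu_2(t)\,N(0,y).
\end{aligned}
\end{equation}

\subsection*{The polynomial}
Let $E=T_pF$, the orthogonal complement of $e(p)$ and $N(p)$ in $\R^{n+1}$. For $X\in E$ we have $dN_p(X)=AX\in E$, because $e$ is an eigenvector of $A$. We also have $de_p(X)=\nabla_Xe-\langle AX,e\rangle N=\nabla_Xe\in E$. So for $z\in\R^2$ we can define
\[
L(z)=(I+z_1\,de_p+z_2\,dN_p)|_E\colon E\to E,\qquad P(z)=\det L(z).
\]
Then $P$ is a polynomial with $P(0)=1$. Shrink $\varepsilon$ so that $V=P(\gamma)$ is positive.

Differentiating \eqref{param} in $y$ at $y=p$ gives $d_yx=L(\gamma)$ and $d_yN=\partial_\nu L$. At the point $(t,p)$, therefore, the tangent space of $M$ is the orthogonal sum $\R e\oplus E$, the volume density relative to $t=0$ is $V$, and
\[
A|_E=(\partial_\nu L)\,L(\gamma)^{-1}.
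\]
Since $\tr A=2h$ and $Ae=-he$, the left side has trace $3h$. By the formula for the derivative of a determinant, the right side has trace $\partial_\nu P(\gamma)/V$. So $\gamma$ solves \eqref{curve}. Moreover $\Delta h=(Vh')'/V$ at $(t,p)$, because $h$ depends only on $t$ and the metric is $dt^2+g_t$. The first equation of \eqref{bih} becomes
\begin{equation}\label{normal}
(Vh')'=Vh\,\Bigl(h^2+\bigl|(\partial_\nu L)\,L(\gamma)^{-1}\bigr|^2\Bigr).
\end{equation}

\subsection*{Conclusion}
Extend $\gamma$, as a solution of \eqref{curve}, to its maximal interval $[0,b)$. Continue to write $h$ for its curvature and $V=P(\gamma)$. Only the plane curve is extended, not the hypersurface. Since $\det L(\gamma)=V>0$, both sides of \eqref{normal} are real analytic on $[0,b)$. They agree near $0$, so they agree throughout. Hence \eqref{sub} holds wherever $h>0$. As $h(0)>0$ and $h'(0)>0$, this contradicts the Lemma. The Theorem follows, and with it the main theorem of \cite{KU}. \qed

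\section{A remark on hyperbolic space}

The same proof gives the hyperbolic case of \cite{FHY1,W}, for which \cite{FHY1} needs a further Riccati barrier argument. For a hypersurface of the hyperboloid $\mathbb H^{n+1}\subset\R^{n+1,1}$, the biharmonic equations are \eqref{bih} with $|A|^2+n$ in place of $|A|^2$ \cite[Proposition 2.1]{FHY1}. This adds $n$ inside the bracket in \eqref{normal}, so \eqref{sub} still follows.

The Codazzi equation is unchanged, and the Frenet equations become $x'=e$, $e'=x+hN$, $N'=-he$. Take $\gamma$ in $\mathbb H^2\subset\R^{2,1}$, with $(\gamma,T,\nu)$ equal to the standard basis at $t=0$. In \eqref{param}, $x(t,y)$ and $N(t,y)$ are now the combinations of $x(0,y),e(0,y),N(0,y)$ with coefficient vectors $\gamma(t)$ and $\nu(t)$. Accordingly, put $L(z)=(z_0I+z_1\,de_p+z_2\,dN_p)|_E$. Then \eqref{curve} is an analytic ODE on the unit tangent bundle of $\mathbb H^2\cap\{P>0\}$, and \eqref{id} and \eqref{CS} hold as before.

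In Step 1, the coordinates of $\gamma,T,\nu$ are $O(\exp t)$. So $hV$ and $R$ grow at most exponentially, which still contradicts $W(u)\ge W(0)\exp(2h(0)^2u^2)$. Steps 2--4 are unchanged, with the distance and the gradient taken in $\mathbb H^2$.

\begin{thebibliography}{FHY2}

\bibitem[A]{A} Abraham, proof of Chen's conjecture for Euclidean hypersurfaces (2026), as cited and described in \cite{FHY1}.

\bibitem[BSV]{BSV} H. Bibi, M. Soret and M. Ville, \emph{Biharmonic hypersurfaces in Euclidean spaces}, arXiv:2410.13546.

\bibitem[C]{C} B.-Y. Chen, \emph{Some open problems and conjectures on submanifolds of finite type}, Soochow J. Math. \textbf{17} (1991), 169--188.

\bibitem[FHY1]{FHY1} Y. Fu, M.-C. Hong and D. Yang, \emph{Biharmonic hypersurfaces in space forms}, arXiv:2610.04165.

\bibitem[FHY2]{FHY2} Y. Fu, M.-C. Hong and D. Yang, \emph{Biharmonic submanifolds in nonpositive space forms}, arXiv:2611.04159.

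\bibitem[FHZ1]{FHZ1} Y. Fu, M.-C. Hong and X. Zhan, \emph{On Chen's biharmonic conjecture for hypersurfaces in $\R^5$}, Adv. Math. \textbf{383} (2021), 107697.

\bibitem[FHZ2]{FHZ2} Y. Fu, M.-C. Hong and X. Zhan, \emph{Biharmonic conjectures on hypersurfaces in a space form}, Trans. Amer. Math. Soc. \textbf{376} (2023), 8411--8445.

\bibitem[HV]{HV} T. Hasanis and T. Vlachos, \emph{Hypersurfaces in $E^4$ with harmonic mean curvature vector field}, Math. Nachr. \textbf{172} (1995), 145--169.

\bibitem[KU]{KU} N. Koiso and H. Urakawa, \emph{Biharmonic submanifolds in a Riemannian manifold}, Osaka J. Math. \textbf{55} (2018), 325--346. Numbering as in arXiv:1408.5494.

\bibitem[MOR]{MOR} S. Montaldo, C. Oniciuc and A. Ratto, \emph{On cohomogeneity one biharmonic hypersurfaces into the Euclidean space}, arXiv:1507.03964.

\bibitem[W]{W} Z. Wang, \emph{Minimality and nonlinear spectral rigidity of hypersurfaces in real space forms}, arXiv:2610.00214.

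\end{thebibliography}

\end{document}
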